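\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[sort&compress,numbers,comma,square]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\dd{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\res{\operatorname{Res}}
\def\Coms{\mathbb{C}}
\def\Nats{\mathbb{N}}
\def\ZZ{\mathscr{Z}}
\def\Alg{\mathcal{A}}
\def\Out{\mathcal{O}}
\def\Cor{\mathcal{G}}
\def\dbar{\bar\partial}

\begin{document}
\begin{center}
\large\textbf{Convergence of the quasinormal mode expansion\\ for static anti-de Sitter black holes}\\[1.5ex]
\normalsize Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study linear waves of fixed angular momentum on a static, asymptotically anti-de Sitter black hole with an analytic nondegenerate horizon. We prove that i) the retarded Green function equals the sum of its quasinormal modes, taken in finite groups, as soon as the signal has been reflected from the conformal boundary, and ii) for Schwarzschild--AdS black holes and branes of dimension at least four, no grouping is needed and the series diverges at all earlier times. The convergence in i) is uniform from the boundary to the horizon. In particular, the holographic retarded correlator equals its quasinormal mode series for all $t>0$. The proof of ii) also establishes the predicted asymptotics of the high overtones.
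\end{abstract}

\section{Introduction}
A perturbed black hole relaxes through damped oscillations, known as quasinormal modes. In anti-de Sitter (AdS) space their frequencies are the poles of the retarded correlators of the dual thermal field theory \cite{HH,SS}, and it is customary to write the response to a perturbation as a sum over all the modes. The underlying spectral problem is not self-adjoint, so no general theorem says that this sum converges, or that it reproduces the response when it does. This paper shows that for static black holes it does both, from an explicit and optimal time on.

Consider the metric $g=-f\,\dd t^2+f^{-1}\dd r^2+r^2g_\Sigma$, $r>r_h$, where $\Sigma$ has dimension $d-1$. Put $x=\int_r^\infty\dd r/f$, so that the conformal boundary is at $x=0$ and the horizon is at $x=\infty$. If $-\Delta_\Sigma Y=\lambda Y$, then $\Phi=r^{-(d-1)/2}u(t,x)Y$ solves $\Box_g\Phi=(\nu^2-d^2/4)\Phi$ exactly when
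\begin{align}\label{e:wave}
\partial_t^2u-\partial_x^2u+V(x)u=0,\qquad x>0,
\end{align}
with
\begin{align}\label{e:V}
V=f\left[\nu^2-\frac{d^2}4+\frac{\lambda}{r^2}+\frac{d-1}{2r}\frac{\dd f}{\dd r}+\frac{(d-1)(d-3)f}{4r^2}\right].
\end{align}
In Section \ref{s:general}, $V$ is any real function in $C^\infty(0,\infty)$ with the following two properties.
\begin{enumerate}[label=(H\arabic*),topsep=.5ex,parsep=0ex]
\item For some $\nu\ge0$ and $\eta\in(0,1)$, $V(x)=(\nu^2-\frac14)x^{-2}+O(x^{\eta-2})$ as $x\to0$.
\item For some $\kappa>0$ and $b>0$, $V(x)=\sum_{j\ge1}V_jz^j$ for $x\ge b$, where $z=e^{-2\kappa x}$ and the series has radius of convergence greater than $\rho=e^{-2\kappa b}$.
\end{enumerate}
The potential \eqref{e:V} satisfies (H1) if $f=r^2+O(r^{2-\eta})$ and $\dd f/\dd r=2r+O(r^{1-\eta})$. It satisfies (H2), with $\kappa$ the surface gravity, if $f$ is analytic at $r_h$ and has a simple zero there, because $z$ is then an analytic coordinate at $r_h$. This covers all scalar fields at or above the Breitenlohner--Freedman bound on Schwarzschild--AdS and subextremal Reissner--Nordstr\"om--AdS black holes. Both properties persist under any smooth compactly supported change of $V$. Rotating and extremal black holes are not treated here.

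Quasinormal modes in AdS were put on a rigorous footing by Gannot \cite{Gannot} and Warnick \cite{Warnick}. That theory gives expansions which are asymptotic as $t\to\infty$, and \cite{Warnick} shows by an example that the modes need not be complete. Convergent expansions are known for solvable models, such as the P\"oschl--Teller potential \cite{Beyer} and an exponential potential \cite{Szpak}. Closest to our result is the work of Arnaudo, Carballo and Withers \cite{ACW}. For the BTZ black hole and for AdS$_2$, where the modes are hypergeometric functions, they find that the sum converges after the light ray reflected from the boundary has arrived. For other AdS black holes, the evidence known to us is numerical \cite{Ammon,BJ} or rests on formal asymptotics of the overtones. In \cite[Section 2.2]{AIKW}, the representation of the retarded correlator by its modes is an explicit assumption. For the related question in asymptotically flat space, see \cite{AW,CKB}.

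Section \ref{s:general} proves the expansion under (H1) and (H2) alone. Nothing explicit is known about the frequencies in this generality, so the contours needed for residue calculus cannot be written down. Their existence will be deduced from a Lindel\"of type argument and the symmetry $\omega\mapsto-\bar\omega$. The same section treats data that are analytic at the horizon, for which convergence after a finite time was suggested by the computations in \cite{AM,Ammon}. Section \ref{s:sads} turns to Schwarzschild--AdS. There the frequencies can be located, and the series converges absolutely term by term.

We first set up notation and recall some standard facts. A prime on a function of $x$ denotes $\partial_x$, $[u_1,u_2]=u_1u_2'-u_1'u_2$ is the Wronskian, and $\Nats=\{1,2,\ldots\}$. Powers of $\omega$ have their principal values. Put
\[
w(x)=\min(x,1)^{\nu+1/2},\qquad c_\nu=\pi^{-1/2}2^{\nu+1/2}\Gamma(\nu+1),\qquad \delta_\nu=\tfrac\pi2(\nu+\tfrac12).
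\]

\paragraph{Regular solution.} Under (H1), the equation
\begin{align}\label{e:ode}
-u''+Vu=\omega^2u
\end{align}
has a unique solution $\phi(x,\omega)$ with $\phi\sim x^{\nu+1/2}$ as $x\to0$. It is even and entire in $\omega$. Let $\phi_0=2^\nu\Gamma(\nu+1)\omega^{-\nu}x^{1/2}J_\nu(\omega x)$. For each $X>0$ there is $C$ such that, for $j=0,1$, $0<x\le X$ and $|\omega|\ge1$,
\begin{align}\label{e:phi}
|\partial_x^j\phi_0|+|\omega|^{\eta/2}|\partial_x^j(\phi-\phi_0)|\le C\Big(\frac{x}{1+|\omega|x}\Big)^{\nu+1/2-j}e^{|\Im\omega|x}.
\end{align}
This is \cite[Lemma 2.2]{KST}, combined with the usual bounds for $J_\nu$ and with $\int_0^X s^{\eta-1}(1+|\log s|)(1+|\omega|s)^{-1}\dd s=O(|\omega|^{-\eta/2})$. Its proof is a Volterra iteration that uses only the modulus of the remainder in (H1), so it also applies to complex $V$. By the asymptotics of $J_\nu$, for fixed $x$ and $\omega\to\infty$ in a closed subsector of $|\arg\omega|<\pi$,
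\begin{align}\label{e:phi-asym}
\begin{split}
\phi&=c_\nu\omega^{-\nu-1/2}\big[\cos(\omega x-\delta_\nu)+O(|\omega|^{-\eta/2}e^{|\Im(\omega x)|})\big],\\
\phi'&=-c_\nu\omega^{-\nu+1/2}\big[\sin(\omega x-\delta_\nu)+O(|\omega|^{-\eta/2}e^{|\Im(\omega x)|})\big].
\end{split}
\end{align}

\paragraph{Ingoing solution.} Under (H2), equation \eqref{e:ode} has a solution $y=e^{\ii\omega x}m(x,\omega)$ such that, for $x\ge b$, $m$ is a power series in $z$ with constant term 1. It is meromorphic in $\omega$, with at most simple poles, all in $-\ii\kappa\Nats$; see Lemma \ref{l:series}. Let $W(\omega)=[y,\phi]$, and let a star denote the substitution $\omega\mapsto-\omega$. Letting $x\to\infty$ gives $[y^*,y]=2\ii\omega$, hence the classical identity
\begin{align}\label{e:jost}
2\ii\omega\phi=W^*y-Wy^*.
\end{align}
Its use for AdS correlators goes back to \cite{FL}; see also \cite{DIKZ}. Since $V$ is real, replacing $\omega$ by $-\bar\omega$ turns $\phi$, $y$ and $W$ into their complex conjugates. We refer to this as the \emph{symmetry}.

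\paragraph{Green function and quasinormal frequencies.} Let $H$ be the Friedrichs extension of $-\partial_x^2+V$ in $L^2(0,\infty)$, which corresponds to the Dirichlet condition at the conformal boundary. For large $\Im\omega$, the kernel of $(H-\omega^2)^{-1}$ is
\[
R(\omega,x,x')=\frac{\phi(\min(x,x'),\omega)\,y(\max(x,x'),\omega)}{W(\omega)}.
\]
The retarded Green function of \eqref{e:wave} is the kernel of $\mathbf 1_{t>0}\sin(t\sqrt H)/\sqrt H$. As a distribution in $t$,
\[
G(t,x,x')=\frac1{2\pi}\int_{\Im\omega=\gamma}e^{-\ii\omega t}R(\omega,x,x')\,\dd\omega
\]
for any large $\gamma>0$. The \emph{quasinormal frequencies} are the zeros of the entire function $W(\omega)/\Gamma(1-\ii\omega/\kappa)$. Denote their set by $\ZZ$. It contains all the poles of $R$.

\section{Expansion for a general static black hole}\label{s:general}

The contribution of a frequency $\varsigma\in\ZZ$ to $G$ is $-\ii\res(e^{-\ii\omega t}R,\varsigma)$. It is $e^{-\ii\varsigma t}$ times a polynomial in $t$, and the polynomial is constant if the pole is simple.

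\begin{theorem}\label{t:main}
Assume (H1) and (H2). There is a partition of $\ZZ$ into finite, possibly empty, sets $\ZZ_0,\ZZ_1,\ldots$ such that the functions
\[
G_k(t,x,x')=-\ii\sum_{\varsigma\in\ZZ_k}\res\big(e^{-\ii\omega t}R(\omega,x,x'),\varsigma\big)
\]
have the following properties.
\begin{enumerate}[label=\alph*),topsep=.5ex,parsep=0ex]
\item For all $x,x'>0$,
\begin{align}\label{e:expansion}
G(t,x,x')=\sum_{k=0}^\infty G_k(t,x,x'),\qquad t>x+x'.
\end{align}
Given $a>0$, $\epsilon\in(0,1)$ and an integer $n\ge0$,
\begin{align}\label{e:normal}
\sum_{k=0}^\infty\sup\frac{|\partial_t^nG_k(t,x,x')|}{w(x)w(x')}<\infty,
\end{align}
where the supremum is over $x>0$, $0<x'\le a$ and $\epsilon\le t-x-x'\le1/\epsilon$.
\item For $t>0$, the limit $\Cor(t)=\lim_{x,x'\to0}(xx')^{-\nu-1/2}G(t,x,x')$ and the corresponding limits $\Cor_k(t)$ exist, and $\Cor=\sum_k\Cor_k$ in $C^\infty(0,\infty)$.
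\item The time in \eqref{e:expansion} is optimal: $G(\cdot,x,x')$ is not $C^1$ in any neighborhood of $x+x'$.
\end{enumerate}
\end{theorem}

\begin{remark}
Up to a constant factor, $\Cor$ is the retarded two-point function of the dual operator at fixed momentum. So b) proves the representation assumed in \cite{AIKW}, for every background satisfying (H1) and (H2), provided that the terms are grouped and multiple poles are allowed. We do not know whether the grouping can always be dropped. It can for Schwarzschild--AdS, by Theorem \ref{t:sads}.
\end{remark}

The theorem solves the Cauchy problem as well. Let $v=t-x$ be the ingoing time. If $u$ solves \eqref{e:wave} with initial data $u_0,u_1\in L^2$ supported in $(0,a]$, then by \eqref{e:normal},
\[
u(t,x)=\sum_{k=0}^\infty\int_0^a\big[\partial_tG_k(t,x,x')u_0(x')+G_k(t,x,x')u_1(x')\big]\,\dd x',\qquad v>a,
\]
uniformly in $x>0$ and locally uniformly in $v$. The region $v>a$ does not depend on $\lambda$. Hence, for compact $\Sigma$, a field $\Phi$ with no symmetry is given in that region by an iterated series, taken first over the modes and then over the eigenfunctions of $\Delta_\Sigma$.

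\subsection{Properties of the Jost function}
Let $\Alg$ be the algebra of power series $h=\sum_{j\ge0}h_jz^j$ with $\|h\|=\sum|h_j|\rho^j<\infty$, regarded also as functions of $x\ge b$. Let $\Alg_0=\{h\in\Alg:h_0=0\}$. Put
\[
L_\omega=\partial_x^2+2\ii\omega\partial_x-V,\qquad \varrho(\omega)=\operatorname{dist}(\omega,-\ii\kappa\Nats).
\]
Then $e^{\ii\omega x}p$ solves \eqref{e:ode} if and only if $L_\omega p=0$. The function $m$ is the case $c=1$, $h=0$ of the next lemma.

\begin{lemma}\label{l:series}
Let $c\in\Coms$, $h\in\Alg_0$ and $\omega\notin-\ii\kappa\Nats$. The equation $L_\omega p=h$ has a unique solution $p\in\Alg$ with $p_0=c$, and
\begin{align}\label{e:series}
\|p\|+\|p'\|\le C(1+1/\varrho(\omega))(|c|+\|h\|).
\end{align}
For fixed $c$ and $h$, $p$ is meromorphic in $\omega$ with at most simple poles. At each point of $-\ii\kappa\Nats$, the residues obtained from all choices of $c$ and $h$ span a space of dimension at most one.
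\end{lemma}

\begin{proof}
The equation is the recursion
\[
D_jp_j=h_j+\sum_{i=1}^jV_ip_{j-i},\qquad D_j=4\kappa j(\kappa j-\ii\omega),\quad j\ge1.
\]
Let $s_j=\|h\|+\sum_{i\le j}|p_i|\rho^i$ and $C_0=\max(1,\|V\|)$. Then $|p_j|\rho^j\le C_0s_{j-1}/|D_j|$, so $s_j\le(1+C_0/|D_j|)s_{j-1}$. Let $-\ii\kappa j_0$ be a point of $-\ii\kappa\Nats$ nearest to $\omega$. For $j\ne j_0$ we have $|\kappa j-\ii\omega|\ge\kappa|j-j_0|/2$. By the Cauchy--Schwarz inequality, $\sum_{j\ne j_0}|D_j|^{-1}$ is then bounded independently of $\omega$. Thus $s_{j_0-1}\le Cs_0$ and $\|p\|\le C(1+1/\varrho)s_0$.

In the sum $\|p'\|=\sum2\kappa j|p_j|\rho^j$, the recursion bounds the total of the terms with $j\ne j_0$ by $C(\|h\|+\|V\|\|p\|)$, and the remaining term by $Cs_{j_0-1}/\varrho$. This proves \eqref{e:series}. Each $p_j$ is rational in $\omega$, so \eqref{e:series} implies that $p$ is meromorphic with at most simple poles. The residue at $-\ii\kappa j$ solves the homogeneous recursion and has no terms of degree less than $j$. It is therefore determined by its coefficient of $z^j$.
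\end{proof}

Let $\beta=2\pi/\kappa$. For $|\arg\omega|<\pi$, define
\[
W_0(\omega)=-\ii c_\nu e^{\ii\delta_\nu}\omega^{1/2-\nu},\qquad \tau(\omega)=1-e^{-\beta\omega},\qquad E(\omega)=\tau(\omega)\frac{W(\omega)}{W_0(\omega)}.
\]
The ratio $W/W_0$ is the Jost function. The factor $\tau$ removes its poles, so $E$ is holomorphic. We shall use $E$ in the quadrant
\[
Q=\{\omega\ne0:\ \Re\omega\ge0,\ \Im\omega\le0\},
\]
where its zeros are exactly the points of $\ZZ\cap Q$. In $Q$ one has $|\tau|\le\min(2,\beta\varrho)$, so by \eqref{e:series},
\begin{align}\label{e:taum}
|\tau|\le2,\qquad\|\tau m\|\le C,\qquad\omega\in Q.
\end{align}

\begin{lemma}\label{l:jost}
a) $|E(\omega)|\le Ce^{C|\omega|}$ for $|\omega|\ge1$, $|\arg\omega|<\pi$.

b) Fix $A>0$ and $\epsilon>0$, and let $\omega\to\infty$ with $\Re\omega\ge0$ and $\Im\omega\ge-A\log|\omega|$. Then $m=1+O(1/\omega)$ and $m'=O(1/\omega)$ uniformly in $x\ge\epsilon$, and $W/W_0\to1$.
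\end{lemma}

\begin{proof}
For a), evaluate the Wronskian $W$ at $x=b$, and use \eqref{e:phi}, \eqref{e:series} and $|\tau|(1+1/\varrho)\le Ce^{\beta|\omega|}$.

For b), let $a_0=1$ and $a_{j+1}(x)=\int_x^\infty(a_j''-Va_j)$. These functions are smooth on $(0,\infty)$. For $j\ge1$ and $x\ge b$, they and their derivatives belong to $\Alg_0$ by (H2). The sum $m_N=\sum_{j=0}^N(2\ii\omega)^{-j}a_j$ satisfies
\[
L_\omega m_N=(2\ii\omega)^{-N}(a_N''-Va_N).
\]
Let $p=m-m_N$. In the region considered $\varrho(\omega)\to\infty$, so $\|p\|+\|p'\|=O(\omega^{-N})$ by \eqref{e:series}. On $[\epsilon,b]$ we have $p(x)=p(b)-\int_x^bp'$ and
\[
p'(x)=e^{2\ii\omega(b-x)}p'(b)-\int_x^be^{2\ii\omega(s-x)}\big[V(s)p(s)+O(\omega^{-N})\big]\,\dd s.
\]
Put $\sigma=\max(0,-\Im\omega)$. Gronwall's inequality applied to $e^{-2\sigma(b-x)}(|p|+|p'|)$ gives $|p|+|p'|\le C|\omega|^{-N}e^{2\sigma b}\le C|\omega|^{2Ab-N}$. Taking $N\ge2Ab+1$ proves the claims about $m$.

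Finally, evaluate $W=e^{\ii\omega x}[m(\phi'-\ii\omega\phi)-m'\phi]$ at $x=\epsilon$ by means of \eqref{e:phi-asym}. The result is $W/W_0=1+O(|\omega|^{-\eta/2}e^{2\sigma\epsilon})$. Since $W$ does not depend on $\epsilon$, we may take $\epsilon<\eta/(4A)$, and then the error tends to 0.
\end{proof}

\subsection{Contour integration}
By Lemma \ref{l:jost}, we can fix $M\ge2$ such that $|E-1|\le1/4$ on $[M,\infty)$, and $|W/W_0|\ge1/2$ whenever $|\omega|\ge M$, $\Re\omega\ge0$ and $\Im\omega\ge0$. Take $\gamma>4M$. The contours are supplied by the following lemma, whose proof is deferred to the end of the subsection.

\begin{lemma}\label{l:arc}
For every $L\ge M$ there is an arc in $Q\cap\{|\omega|>L\}$ that joins the real axis to the imaginary axis and on which $|E|>1/2$.
\end{lemma}

Let $S=\{\omega\in Q:|\omega|\ge M,\ |E(\omega)|<1/2\}$ and
\[
B=\{|\omega|<4M\}\cup S\cup\{-\bar\omega:\omega\in S\}.
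\]
The set $B$ is open and contains $\ZZ$. For $L\ge4M$, the arc of Lemma \ref{l:arc}, its mirror image in the imaginary axis, and a semicircle in the upper half-plane form a closed curve. The curve avoids $B$ and winds once around the disc $|\omega|\le L$. Hence every component of $B$ is bounded. Denote the components by $B_0,B_1,\ldots$, with $0\in B_0$, and define the finite sets
\[
\ZZ_k=\ZZ\cap B_k.
\]

The lemma gives no control of the lengths of the arcs, so we integrate against a cutoff. Let $\chi$ equal 1 on $[0,1/4]$, vanish on $[1/2,\infty)$, and be linear in between. For $\Re\omega\ge0$ put
\[
\Theta(\omega)=\max\big\{\chi(|\omega|/(8M)),\ \mathbf 1_S(\omega)\chi(|E(\omega)|)\big\},
\]
and let $\Theta(-\bar\omega)=\Theta(\omega)$. Then $\Theta$ is locally Lipschitz, $\{\Theta>0\}=B$, and $\Theta=1$ near every point of $\ZZ$. If $g$ is meromorphic near the closure of $B_k$, with all its poles in $\ZZ$, then by the Cauchy--Green formula,
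\begin{align}\label{e:green}
\Pi_k[g](t):=-\ii\sum_{\varsigma\in\ZZ_k}\res(e^{-\ii\omega t}g,\varsigma)=\frac\ii\pi\int_{B_k}e^{-\ii\omega t}g\,\dbar\Theta\,\dd A,
\end{align}
where $\dd A$ is the area element.

Let $\Out=\{\omega:\Theta(\omega)<1,\ \Im\omega\le\gamma\}$. On $\Out$ we have $|\omega|>2M$, and on $\Out\cap Q$ we have $|E|>1/4$. By $|\tau|\le2$, the choice of $M$ and the symmetry, there is $c>0$ such that
\begin{align}\label{e:lower}
|W|\ge c|\omega|^{1/2-\nu}\ \text{ on }\Out,\qquad \min(|\tau W|,|W^*|)\ge c|\omega|^{1/2-\nu}\ \text{ on }\Out\cap Q.
\end{align}

\begin{lemma}\label{l:sum}
Let $N\ge0$, and consider the bound
\begin{align}\label{e:g}
|g(\omega)|\le C_g|\omega|^Ne^{T|\Im\omega|},\qquad\text{where }T\ge0.
\end{align}
a) Given $\epsilon>0$ and $n\ge0$, there are numbers $I_k$, independent of $g$ and $T$, with $\sum_{k\ge1}I_k<\infty$ and the following property. If $k\ge1$, $g$ is as in \eqref{e:green}, and \eqref{e:g} holds on $\Out\cap B_k$, then $|\partial_t^n\Pi_k[g](t)|\le C_gI_k$ for $t\ge T+\epsilon$.

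b) If $g$ is meromorphic on $\Coms$ with all its poles in $\ZZ$, and \eqref{e:g} holds on $\Out$, then as distributions on $(T,\infty)$,
\[
\frac1{2\pi}\int_{\Im\omega=\gamma}e^{-\ii\omega t}g(\omega)\,\dd\omega=\sum_{k=0}^\infty\Pi_k[g](t).
\]
\end{lemma}

\begin{proof}
a) For $k\ge1$, $B_k$ lies in the lower half-plane. By \eqref{e:green} we may take
\[
I_k=\int_{B_k}|\omega|^{N+n}e^{-\epsilon|\Im\omega|}|\dbar\Theta|\,\dd A.
\]
On $B_k\cap Q$, $|\dbar\Theta|\le2|\partial_\omega E|$. By the symmetry of $\Theta$, it suffices to show that
\begin{align}\label{e:area}
\int_S|\omega|^{N+n}e^{-\epsilon|\Im\omega|}|\partial_\omega E|\,\dd A<\infty.
\end{align}

Let $L\ge M$ and $S_L=S\cap\{L\le|\omega|\le2L\}$. For $|c|<1/2$, the function $\zeta\mapsto E(L\zeta)-c$ is holomorphic on the fixed simply connected domain $\{1/2<|\zeta|<3,\ |\arg\zeta|<\pi\}$. It is bounded there by $e^{CL}$ and has modulus at least $1/4$ at $\zeta=1$. Map the domain conformally onto the unit disc, sending 1 to 0. Jensen's formula then shows that $E$ takes the value $c$ at most $CL$ times in $S_L$. Hence $\int_{S_L}|\partial_\omega E|^2\dd A\le CL$, and by the Cauchy--Schwarz inequality,
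\[
\int_{S_L}|\partial_\omega E|\,\dd A\le CL^{3/2}.
\]
By Lemma \ref{l:jost} b), $|\Im\omega|/\log|\omega|\to\infty$ as $\omega\to\infty$ in $S$. So on $S$ the factor $e^{-\epsilon|\Im\omega|}$ decays faster than any power of $|\omega|$. Summing over $L=2^jM$ gives \eqref{e:area}.

b) Let $\varphi\in C_c^\infty(T,\infty)$ and $g_\varphi(\omega)=g(\omega)\int\varphi(t)e^{-\ii\omega t}\dd t$. Integration by parts in $t$ shows that $(1-\Theta)g_\varphi$ decays faster than any power of $|\omega|$ in the half-plane $\Im\omega\le\gamma$. This function is locally Lipschitz and equals $g_\varphi$ on the boundary line. Stokes' formula on large half-discs gives
\[
\frac1{2\pi}\int_{\Im\omega=\gamma}g_\varphi\,\dd\omega=\frac\ii\pi\int_Bg_\varphi\,\dbar\Theta\,\dd A=\int\varphi\sum_k\Pi_k[g]\,\dd t.
\]
The last step follows from \eqref{e:green}, \eqref{e:area} and Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
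Increasing $b$ preserves (H2) and changes neither $W$ nor the sets $B_k$. So we may assume $b\ge a$. By \eqref{e:jost}, for $x'\le x$,
\begin{align}\label{e:split}
R(\omega,x,x')=\frac{\phi(x')y^*(x)}{W^*}+g(\omega,x,x'),\qquad g=\frac{2\ii\omega\,\phi(x)\phi(x')}{WW^*}.
\end{align}
Let $\omega\in\Out$ with $\Im\omega\le0$. By \eqref{e:phi}, \eqref{e:lower} and the symmetry,
\begin{align}\label{e:bound}
|g|\le Cw(x)w(x')|\omega|^{2\nu}e^{(x+x')|\Im\omega|},\qquad x,x'\le b.
\end{align}
For $x'\le b\le x$, write $R=e^{\ii\omega x}(\tau m)(x)\phi(x')/(\tau W)$. By \eqref{e:taum}, \eqref{e:lower} and the symmetry, $|R|$ is then bounded by the right side of \eqref{e:bound}, with $C$ independent of $x$.

To prove \eqref{e:expansion}, fix $x'\le x$. The first term of \eqref{e:split} is holomorphic for $\Im\omega\le0$, $|\omega|\ge M$, and is bounded there by \eqref{e:phi} and Lemma \ref{l:jost} b). The same facts and \eqref{e:lower} show that $R$ is bounded on the part of $\Out$ with $\Im\omega\ge0$. So $R$ satisfies \eqref{e:g} on $\Out$ with $T=x+x'$, and Lemma \ref{l:sum} b) applies.

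Next consider \eqref{e:normal}. For $k\ge1$, the first term of \eqref{e:split} has no poles in $B_k$, so $G_k=\Pi_k[R]=\Pi_k[g]$. Apply Lemma \ref{l:sum} a) to $g$ if $x\le b$ and to $R$ if $x\ge b$. It bounds the $k$th term of \eqref{e:normal} by $CI_k$.

It remains to bound the term $k=0$, so consider a single $\varsigma\in\ZZ$. For $\omega$ near $\varsigma$, there is a solution $\phi^\sharp$ of \eqref{e:ode}, holomorphic in $\omega$, with $[\phi^\sharp,\phi]=1$. Then $y/W=\phi^\sharp+q(\omega)\phi$ with $q$ meromorphic, and
\begin{align}\label{e:single}
\res(e^{-\ii\omega t}R,\varsigma)=\res\big(e^{-\ii\omega t}q(\omega)\phi(x)\phi(x'),\varsigma\big).
\end{align}
On the range in \eqref{e:normal}, this residue and its $t$-derivatives are $O(w(x)w(x'))$ for $x\le b$. For $x\ge b$ the same follows from $e^{-\ii\omega t}R=e^{-\ii\omega(t-x)}m(x)\phi(x')/W$ and \eqref{e:series}. This completes the proof of a).

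As $x\to0$, $x^{-\nu-1/2}\phi\to1$ locally uniformly in $\omega$. So by \eqref{e:single}, the limits $\Cor_k$ exist, also after differentiation in $t$. Then b) follows from \eqref{e:normal} by dominated convergence.

For c), let $x'\le x$. On the line $\Im\omega=\gamma$ we have $R=O(1/\omega)$. By \eqref{e:phi-asym} and Lemma \ref{l:jost} b), as $\Re\omega\to+\infty$ on this line,
\[
R=\frac\ii{2\omega}\big[e^{\ii\omega(x-x')}+e^{-2\ii\delta_\nu}e^{\ii\omega(x+x')}+o(1)\big].
\]
Let $\varphi$ be a test function with $\varphi(x+x')=1$ and $\varphi(x-x')=0$. The transform of $\varphi G$ is the convolution of $R$ along the line with a Schwartz function. By dominated convergence,
\[
\omega\int e^{\ii\omega t}\varphi G\,\dd t=\tfrac\ii2e^{-2\ii\delta_\nu}e^{\ii\omega(x+x')}+o(1).
\]
This does not tend to 0, so $\varphi G\notin C^1$ by the Riemann--Lebesgue lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:arc}]
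We adapt the proof of Lindel\"of's theorem on asymptotic values \cite[\S\S5.63--5.64]{Titchmarsh}. Let $D$ be the component of $\{\omega\in Q:|\omega|>L,\ |E|>1/2\}$ that contains $(L,\infty)$. It is path connected, so it suffices to show that it meets the imaginary axis. Suppose that it does not.

For $s>L$, follow the circle $|\omega|=s$ from the real axis to the imaginary axis. Along the way, $|E|$ falls from at least $3/4$ to $1/2$. Before it first reaches $1/2$, we pass a point $\omega_s\in D$ with $|E(\omega_s)|=2/3$. Let $\Psi=E^6(E-1)$. Then
\begin{align}\label{e:psi}
|\Psi(\omega_s)|\ge\frac{64}{2187}>\frac3{128}.
\end{align}

Every boundary point of $D$ lies on the circle $|\omega|=L$, on $[L,\infty)$, or on the set $\{|E|=1/2\}$. On the last set $|\Psi|\le3/128$, and along $[L,\infty)$, $\Psi\to0$. So $|\Psi|\le3/128$ on $\partial D$ outside a compact set. Since $|\omega/(\omega+A)|\le1$ in $Q$ for $A>0$, we can choose $A$ so large that
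\begin{align}\label{e:pl}
\Big|\frac{\omega}{\omega+A}\Psi(\omega)\Big|\le\frac3{128}
\end{align}
on all of $\partial D$. For $\epsilon>0$, the function $\exp\{-\epsilon(e^{\ii\pi/4}\omega)^{3/2}\}$ has modulus at most $\exp\{-\epsilon|\omega|^{3/2}\cos(3\pi/8)\}$ in $Q$. By Lemma \ref{l:jost} a), its product with $\omega\Psi/(\omega+A)$ tends to 0 at infinity. Apply the maximum principle to the product and let $\epsilon\to0$. It follows that \eqref{e:pl} holds throughout $D$. For large $s$, this contradicts \eqref{e:psi}.
\end{proof}

\subsection{Data that reach the horizon}
In numerical work, data are often prescribed on the ingoing null ray $v=0$, which runs from the boundary into the horizon. A solution of \eqref{e:wave} with values $u_0(x)$ on this ray, extended by zero to $v<0$, satisfies
\[
(\partial_t^2+H)u=\delta(t-x)h(x),\qquad h=2u_0'.
\]
For $h\in L^2$ we take $u$ to be the forward solution of this equation. Its transform $\int e^{\ii\omega t}u\,\dd t$ is $U=(H-\omega^2)^{-1}(e^{\ii\omega x}h)$.

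\begin{prop}\label{p:horizon}
Let $b$ be as in (H2). Suppose that $h\in L^2(0,\infty)$ agrees on $[b,\infty)$ with an element of $\Alg_0$. Then $U$ extends meromorphically to $\Coms$ with all its poles in $\ZZ$, and
\[
u(t,x)=\sum_{k=0}^\infty\Pi_k[U(\cdot,x)](t),\qquad v>2b.
\]
After division by $w(x)$, the series and its $t$-derivatives converge absolutely, uniformly in $x>0$ and locally uniformly in $v$.
\end{prop}

The hypothesis holds for large $b$ whenever $u_0'\in L^2$ and $u_0$ is analytic in $z$ at the horizon.

\begin{proof}
The part of $h$ supported in $(0,b)$ contributes $\int_0^bG(t-x',x,x')h(x')\,\dd x'$, which is covered by Theorem \ref{t:main}. So assume that $h$ vanishes on $(0,b)$ and, by linearity, that it is real. Let $p\in\Alg_0$ solve $L_\omega p=-h$, and put $P=e^{\ii\omega x}p$. Then $U$ is a multiple of $\phi$ on $(0,b]$, and $U-P$ is a multiple of $y$ on $[b,\infty)$. Matching values and derivatives at $b$ gives
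\[
WU=\begin{cases}[y,P]\,\phi(x),&x\le b,\\ [y,\phi]\,P(x)-[P,\phi]\,y(x),&x\ge b,\end{cases}
\]
with the Wronskians evaluated at $b$. Both expressions are bilinear and antisymmetric in $(y,P)$. By Lemma \ref{l:series}, the residues of $y$ and $P$ at any point of $-\ii\kappa\Nats$ are linearly dependent. So $WU$ has at most simple poles, all in $-\ii\kappa\Nats$, and hence all poles of $U$ are in $\ZZ$.

By \eqref{e:phi} and \eqref{e:series}, if $\Im\omega\le\gamma$ and $\varrho(\omega)\ge\kappa/4$, then
\[
|e^{-\ii\omega x}WU|\le Cw(x)(1+|\omega|)e^{2b|\Im\omega|},\qquad x>0.
\]
By the maximum principle on the discs $\varrho\le\kappa/4$, the entire function $e^{-\ii\omega x}\tau WU$ obeys a bound of the same form on all of $Q$. By \eqref{e:lower} and the symmetry, $e^{-\ii\omega x}U$ then satisfies \eqref{e:g} on $\Out$, with $T=2b$ and $C_g=Cw(x)$. Now apply Lemma \ref{l:sum} with $v$ in place of $t$, and use \eqref{e:green} for the term $k=0$.
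\end{proof}

\section{Expansion for Schwarzschild--AdS black holes}\label{s:sads}

In this section $V$ is given by \eqref{e:V} with $\nu\ge0$, $\lambda\ge0$ and
\[
f(r)=r^2+K-\mu r^{2-d},\qquad d\ge3,\quad\mu>0.
\]
Here $K=1$ for a spherical black hole and $K=0$ for a brane. Put $\alpha=\pi/(d-1)$ and
\[
\xi=\int_0^{\infty e^{-\ii\alpha}}\frac{\dd r}{f(r)},\qquad\theta=\arg\xi.
\]
Thus $\xi$ is a value of the coordinate $x$ at the curvature singularity. By Lemma \ref{l:geometry} below, $0<\theta<\pi/2$.

\begin{theorem}\label{t:sads}
a) Apart from finitely many points, $\ZZ$ consists of simple zeros $\omega_n$ and $-\bar\omega_n$ of $W$, $n\ge n_0$, where
\begin{align}\label{e:overtones}
\omega_n=\frac{(2n+\nu-1)\pi+\ii\log2}{2\xi}+o(1).
\end{align}

b) Theorem \ref{t:main} and Proposition \ref{p:horizon} hold with each frequency forming a group by itself. For $t<x+x'$, the terms of the resulting series for $G$ are unbounded.

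c) The series for $\Cor(t)$ converges absolutely at a complex $t$ if and only if $t\ne0$ and $|\arg t|<\theta$. Its sum satisfies $|\Cor(2\xi(1-\ii\epsilon))|\asymp\epsilon^{-2\nu-1}$ as $\epsilon\downarrow0$.
\end{theorem}

The formula \eqref{e:overtones} is not ours. It was found by formal matching along Stokes lines that pass through the singularity \cite{CNS,NS,FL}, and we use that idea below. The point $t=2\xi$ is the time of a null geodesic that bounces off the singularity \cite{FHKS}, and its appearance in correlators is discussed in \cite{FL,CLPV,ACCM}. To get error bounds that are uniform in all of $Q$, we first express $y$ exactly through two solutions that are regular at the singularity.

\subsection{Continuation to the singularity}
Let $\mathcal T$ be the convex hull of $0$ and the two half-lines $\xi+[0,\infty)$ and $\bar\xi+[0,\infty)$, with the vertices $0$, $\xi$, $\bar\xi$ removed.

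\begin{lemma}\label{l:geometry}
We have $\Re\xi>0$ and $\Im\xi=\beta/4$. The potential $V$ extends holomorphically to a neighborhood of $\mathcal T$, and $x^2V$ is holomorphic at $0$. Moreover,
\begin{align}\label{e:sing}
V(x)=-\frac{1+O(|x-\xi|^{1/2})}{4(x-\xi)^2},\qquad x\to\xi,\ x\in\mathcal T,
\end{align}
and likewise at $\bar\xi$. For $s>0$, $V(\xi+s)=V(\bar\xi+s)$. This function of $s$ is real and satisfies (H2), and also (H1) with $\nu=0$.
\end{lemma}

\begin{proof}
Consider the sector $-\alpha\le\arg r\le0$. If $\arg r=-\omega_0$ with $0<\omega_0\le\alpha$, then $r^{d-2}(r^2+K)$ is zero or has argument in $[-d\omega_0,-(d-2)\omega_0]\subset(-2\pi,0)$. It is therefore different from $\mu$. So $r_h$ is the only zero of $f$ in the sector, and $x(r)$ is holomorphic inside it.

The interval $(r_h,\infty)$ is mapped onto $(0,\infty)$. Near $r_h$, $x+(2\kappa)^{-1}\log(r-r_h)$ is real analytic. Hence $\Im x=\pi/(2\kappa)=\beta/4$ on $(0,r_h)$, and this interval is mapped onto $\xi+(0,\infty)$. On the ray $r=se^{-\ii\alpha}$,
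\[
-\frac{\dd x}{\dd s}=\frac{f_1+\ii f_2}{f_1^2+f_2^2},\qquad f_1=(s^2+K)\cos\alpha+\mu s^{2-d}>0,\qquad f_2=(s^2-K)\sin\alpha.
\]
So as $s$ decreases from $\infty$ to 0, $x$ traces a graph over the real axis from 0 to $\xi$, and $\Re\xi>0$. The slope $f_2/f_1$ is nonnegative and strictly decreasing as long as $s^2\ge K$, as one sees by dividing $f_1$ and $f_2$ by $s^2$. After that it is negative. The graph is thus strictly concave up to its highest point, and stays at or above the height of $\xi$ from there on. Hence it lies strictly above the chord $[0,\xi]$, except at the ends.

Remove from the sector a small neighborhood $\{|z|\le\epsilon\}$ of $r_h$. The new boundary arc is mapped to a vertical segment, so $x$ maps the boundary of the remaining region bijectively onto a Jordan curve. By the argument principle, $x$ maps the open sector conformally onto the domain bounded by the graph and the two horizontal half-lines. The inverse $r(x)$ continues across these half-lines and is real on them. By reflection, $r(x)$ and $V$ are holomorphic near $\mathcal T$, and $V(\xi+s)=V(\bar\xi+s)$ is real. For large $\Re x$, $V$ is given by its series in $z$, so $V(\xi+s)$ satisfies (H2).

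Near $x=0$, $1/r$ is a holomorphic function of $x$ with a simple zero, so $x^2V$ is holomorphic. As $r\to0$, \eqref{e:V} gives
\[
x-\xi=\frac{r^{d-1}}{(d-1)\mu}\big(1+O(r^{d-2})\big),\qquad V=-\frac{(d-1)^2\mu^2}{4r^{2d-2}}\big(1+O(r^{d-2})\big).
\]
Since $(d-2)/(d-1)\ge1/2$, \eqref{e:sing} follows.
\end{proof}

The solutions of \eqref{e:ode} extend to $\mathcal T$, and $\phi\sim x^{\nu+1/2}$ in every direction by Frobenius theory. Put $\xi_+=\xi$ and $\xi_-=\bar\xi$. Written for $r^{-(d-1)/2}u$ as a function of $r$, equation \eqref{e:ode} has a regular singular point at $r=0$ with both exponents zero. So there are solutions $\psi_\pm$ with
\[
\psi_\pm\sim(x-\xi_\pm)^{1/2}\qquad\text{as }x\to\xi_\pm\text{ in }\mathcal T,
\]
where the root is positive on $\xi_\pm+(0,\infty)$. On the chord $[0,\xi_\pm]$, this root equals $\mp\ii(\xi_\pm-x)^{1/2}$.

Let $\tilde\phi$, $\tilde y$ and $\tilde W$ be the functions associated with the potential $s\mapsto V(\xi+s)$. Then $\psi_\pm(\xi_\pm+s)=\tilde\phi(s)$ and $y(\xi_\pm+s)=e^{\ii\omega\xi_\pm}\tilde y(s)$. Identity \eqref{e:jost} for this potential becomes
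\[
2\ii\omega\psi_\pm=\tilde W^*e^{-\ii\omega\xi_\pm}y-\tilde We^{\ii\omega\xi_\pm}y^*.
\]
Eliminate $y^*$ from these two equations, using $e^{2\ii\omega(\xi-\bar\xi)}=e^{-\beta\omega}$, and take the Wronskian with $\phi$. This gives
\begin{align}\label{e:exact}
\tau W\tilde W^*=2\ii\omega e^{2\ii\omega\xi}\big(e^{-\ii\omega\xi}[\psi_+,\phi]-e^{-\ii\omega\bar\xi}[\psi_-,\phi]\big).
\end{align}

\subsection{Asymptotics}

\begin{lemma}\label{l:E}
Uniformly as $\omega\to\infty$ in $Q$,
\[
E(\omega)=1+2e^{\ii(2\omega\xi-\pi\nu)}+o\big(1+|e^{2\ii\omega\xi}|\big).
\]
\end{lemma}

\begin{proof}
Parametrize each half of the chord $[0,\xi_\pm]$ by the distance from its vertex. Then \eqref{e:ode} becomes an equation of the same form with frequency $\omega e^{\pm\ii\theta}$ and a complex potential. By Lemma \ref{l:geometry}, this potential satisfies (H1), with index $\nu$ at the vertex 0 and index 0 at $\xi_\pm$. Since $|\arg(\omega e^{\pm\ii\theta})|\le\pi/2+\theta<\pi$, \eqref{e:phi-asym} applies. At the midpoint $x=\xi_\pm/2$ it gives
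\begin{align*}
\phi&=c_\nu\omega^{-\nu-1/2}\big[\cos(\omega x-\delta_\nu)+o(e^{|\Im(\omega\xi_\pm)|/2})\big],\\
\psi_\pm&=\mp\ii c_0\omega^{-1/2}\big[\cos(\omega(\xi_\pm-x)-\pi/4)+o(e^{|\Im(\omega\xi_\pm)|/2})\big],
\end{align*}
together with the corresponding formulas for the derivatives. With $\zeta=\delta_\nu+\pi/4=\pi(\nu+1)/2$, it follows that
\[
[\psi_\pm,\phi]=\pm\ii c_0c_\nu\omega^{-\nu}\big[\sin(\omega\xi_\pm-\zeta)+o(e^{|\Im(\omega\xi_\pm)|})\big].
\]
In $Q$ we have $\Im(\omega\bar\xi)\le-c|\omega|$ for some $c>0$. Hence $|e^{-\ii\omega\bar\xi}|e^{|\Im(\omega\bar\xi)|}=1$ and $e^{-2\ii\omega\bar\xi}\to0$. Substitution into \eqref{e:exact} yields
\[
\tau W\tilde W^*=-\ii c_0c_\nu e^{\ii\zeta}\omega^{1-\nu}\big[1-2e^{-2\ii\zeta}e^{2\ii\omega\xi}+o(1+|e^{2\ii\omega\xi}|)\big].
\]
By Lemma \ref{l:jost} b) and the symmetry, $\tilde W^*\sim c_0e^{\ii\pi/4}\omega^{1/2}$ in $Q$. So the factor in front of the bracket is asymptotic to $W_0\tilde W^*$. Since $e^{-2\ii\zeta}=-e^{-\ii\pi\nu}$, the lemma follows.
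\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sads}]
Let $E_0(\omega)=1+2e^{\ii(2\omega\xi-\pi\nu)}$. The set $\{|E_0|<3/4\}$ is a union of bounded domains with disjoint closures, which are translates of one another by multiples of $\pi/\xi$. Each contains one simple zero of $E_0$. Those far out in the direction $\arg\omega=-\theta$ lie in the interior of $Q$. By Lemma \ref{l:E}, they cover $S$ apart from a bounded set, and $E-E_0\to0$ on their closures. By Rouch\'e's theorem, each of them from some point on contains exactly one zero $\omega_n$ of $E$. This zero is simple and satisfies \eqref{e:overtones}, which proves a).

It also follows that all but finitely many of the sets $\ZZ_k$ have at most one element. The finitely many others can be split, because the bounds for a single residue follow by integrating over a small circle, as in \eqref{e:single}. This proves the first part of b).

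By Cauchy's estimate, $\partial_\omega E(\omega_n)\to-2\ii\xi$. Also, $\tau(\omega_n)\to1$, and $W_0W^*\sim c_\nu^2\omega^{1-2\nu}$ in $Q$ by Lemma \ref{l:jost} b) and the symmetry. So by \eqref{e:split}, the contribution of $\omega_n$ to $G$ is
\[
A_ne^{-\ii\omega_nt}\phi(x,\omega_n)\phi(x',\omega_n),\qquad A_n=\frac{2\omega_n}{\partial_\omega W(\omega_n)\,W(-\omega_n)}\sim\frac{\ii\,\omega_n^{2\nu}}{\xi c_\nu^2}.
\]
By \eqref{e:phi-asym}, for real $t$ its modulus is of exact order $n^{-1}e^{(x+x'-t)|\Im\omega_n|}$. This is unbounded if $t<x+x'$, which completes b).

The contributions of $\omega_n$ and $-\bar\omega_n$ to $\Cor(t)$ are $A_ne^{-\ii\omega_nt}$ and $\bar A_ne^{\ii\bar\omega_nt}$. For complex $t$, their moduli are of exact order $n^{2\nu}e^{n\pi\Im(t/\xi)}$ and $n^{2\nu}e^{-n\pi\Im(t/\bar\xi)}$. Both are summable if and only if $t\ne0$ and $|\arg t|<\theta$.

The second series converges uniformly near $t=2\xi$, since $\Im(\xi/\bar\xi)>0$. For the first, note that $e^{-2\ii\xi\omega_n}\to-2e^{-\ii\pi\nu}$ by \eqref{e:overtones}. So at $t=2\xi(1-\ii\epsilon)$,
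\[
A_ne^{-\ii\omega_nt}=(c+\gamma_n)(1+O(\epsilon))\,n^{2\nu}e^{-2\pi n\epsilon},
\]
where $c\ne0$, the numbers $\gamma_n$ tend to 0 and do not depend on $\epsilon$, and the $O(\epsilon)$ term is uniform in $n$. The sum over $n$ is therefore asymptotic to $c\,\Gamma(2\nu+1)(2\pi\epsilon)^{-2\nu-1}$ as $\epsilon\downarrow0$. This proves c).
\end{proof}

\end{document}
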